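\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vep}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Cor}[thm]{Corollary}

\begin{document}
\title[Pairwise independent joinings and the Bernoulli property]
{Continuous pairwise independent joinings and the Bernoulli property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-valued stationary process has the PIJ property if some sliding block
code turns two independent copies of it into a third copy which is independent
of each of them. Janvresse and de la Rue conjectured that such a process is
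topologically conjugate to the product of a uniform Bernoulli process and a
periodic one. We disprove the conjecture, by a mixing example which is not of
finite type. On the other hand, we show that every ergodic PIJ process is
measure-theoretically isomorphic to the product of a Bernoulli shift and a cycle
of odd length. We also determine the irreducible shifts of finite type with the
PIJ property.

\medskip
\noindent{\em AMS Subject Classifications} (2020): 37A35, 37A25, 37B10.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the {\em PIJ property} (for ``pairwise independent
joining''), which was introduced by \'E.~Janvresse and T.~de la Rue \cite{JR} in
their study of the multiple mixing problem. We begin with the definition and with
what is known.

Let $\xi=(\xi_t)_{t\in\Z}$ be a stationary process with values in a finite
alphabet $\A$. We write $\mu$ for its law, $X\subset\A^\Z$ for the support of
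$\mu$, and $T$ for the shift.

\begin{defn}
The process $\xi$ has the {\em PIJ property} if there is a continuous map
$\varphi:X\times X\to X$, with $\varphi(Tx,Ty)=T\varphi(x,y)$, such that for an
independent copy $\xi'$ of $\xi$ the three processes
\[
\xi,\qquad \xi',\qquad \xi''=\varphi(\xi,\xi')
\]
have law $\mu$ and are pairwise independent. It has the {\em PIJ$^*$ property} if
$\varphi$ can be chosen so that $\xi$ is also a continuous function of
$(\xi',\xi'')$.
\end{defn}

There are two classical examples, both on the alphabet $\Z/n\Z$. The first is the
uniform Bernoulli process, with $\xi''=\xi+\xi'$. The second is the periodic
process $\xi_{t+1}=\xi_t+1$ for odd $n$, with $\xi''=2\xi-\xi'$. The property is
preserved by direct products and by topological conjugacy.

Whether a weakly mixing system of zero entropy can have a pairwise independent
self-joining other than the product measure is a question of del Junco and Rudolph
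\cite{dJR}. The answer is negative for singular spectrum (Host \cite{Ho}) and for
mixing systems of finite rank (Ryzhikov \cite{Ry1}). A solution of Rokhlin's
related problem on multiple mixing has recently been announced in \cite{OAI}. The
PIJ property restricts the joining rather than the system, and then one expects a
complete description, whatever the entropy. The model is Kitchens' structure
theorem for group shifts \cite{Ki}. The first result which assumes no group
structure on $X$ comes from Ryzhikov \cite{Ry2}, as explained in \cite{JR}: a
two-valued process which has the property with $\xi''=\xi+\xi'$ is Bernoulli or
periodic. De la Rue \cite{dlR} treated the maps $\varphi$ which act coordinate by
coordinate.

For a general $\varphi$, Janvresse and de la Rue \cite{JR} proved three things. A
PIJ process is periodic or has positive entropy. A PIJ$^*$ process is supported on
a shift of finite type (SFT). A mixing SFT with the PIJ property is shift
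equivalent to a full shift. They conjectured that {\em every PIJ process is
obtained from the two classical examples by direct products and topological
conjugacy}. They also asked whether the PIJ property forces $X$ to be an SFT,
whether PIJ$^*$ is strictly stronger than PIJ, and whether Ashley's example of an
SFT shift equivalent to the full $2$-shift has the PIJ property. We know of no
later progress on these problems.

We show that the conjecture is false and we answer the three questions. There is a
mixing PIJ process whose support is not of finite type
(Proposition~\ref{duobinary}), so PIJ$^*$ is strictly stronger than PIJ. A mixing
SFT has the PIJ property if and only if it is shift equivalent to a full shift, so
Ashley's example has it. Theorem~\ref{sft} gives the answer for all irreducible
SFTs.

Our main result is that the predicted structure is nevertheless the right one up
to measure-theoretic isomorphism: {\em every ergodic PIJ process is isomorphic to
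the product of a Bernoulli shift and a cycle of odd length}
(Corollary~\ref{bernoulli}). No assumption is made on $X$. This follows from an
exact statement (Theorem~\ref{main}): given a periodic phase, a block of length
$b$ is independent of the whole past once they are separated by a gap of length
$o(b)$. If $X$ has a synchronizing word, then the gap is bounded and $X$ is sofic
(Proposition~\ref{sync}). We do not decide the weaker form of the conjecture in
which conjugacies are replaced by arbitrary continuous factor maps.

The proof studies the bipartite graph which records the pairs of words that can be
seen together on two intervals. Enlarging the intervals lowers the density of this
graph, and entropy bounds the total loss. Our criterion
(Proposition~\ref{criterion}) says that if the density is nearly constant during a
few enlargements, then the two words are exactly independent given a phase. The
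starting inequality, Lemma~\ref{basic}, is taken from \cite{JR}. The passage from
approximate to exact structure is modelled on Freiman's theorem that a set of very
small doubling is close to a coset \cite{Fr}.

\section{Necessary counting conditions for the PIJ property}\label{counting}

In this section and the next one $\xi$ is a PIJ process, not necessarily ergodic.
Fix $p\geq1$ such that $\varphi(x,y)_0$ depends only on the coordinates of $x$ and
$y$ in $[-p,p]$. For a finite interval $I\subset\Z$ put $I^+=I+[-p,p]$, and let
$\cL(I)$ be the set of restrictions $x_I$, $x\in X$. We identify a word with its
cylinder, so that $\mu$ is a probability on $\cL(I)$ charging every word. The code
induces a map
\[
\varphi:\cL(I^+)\times\cL(I^+)\to\cL(I).
\]

\begin{lemm}[\cite{JR}]\label{basic}
Let $I$ be a finite interval, $A,A'\in\cL(I)$ and $B\in\cL(I^+)$.
\begin{enumerate}
\item[i)] The maps $\varphi(B,\cdot)$ and $\varphi(\cdot,B)$ from $\cL(I^+)$ to
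$\cL(I)$ are measure-preserving. In particular they are onto.
\item[ii)] We have $\mu(A')\leq|\A|^{2p}\mu(A)$ and
$\mu(B)\leq\mu(A)\leq|\A|^{4p}\mu(B)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Assertion i) says that $\xi''_I$ has law $\mu$ given $\xi_{I^+}=B$, and also given
$\xi'_{I^+}=B$. This holds by pairwise independence.

Choose $C$ with $\varphi(C,B)=A$. Then $B$ lies in the preimage of $A$ under
$\varphi(C,\cdot)$, so $\mu(B)\leq\mu(A)$. Summing over the at most $|\A|^{2p}$
extensions $B$ of $A'$ gives the first inequality of ii). By that inequality for
$I^+$, each extension of $A$ has measure at most $|\A|^{2p}\mu(B)$, and the last
inequality follows.
\end{proof}

By ii), $\mu$ is a measure of maximal entropy of $X$.

Let $I$ and $J$ be disjoint finite intervals, with $I$ on the left. We denote by
$G(I,J)$ the bipartite graph with left vertices $\cL(I)$, right vertices $\cL(J)$
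and edges $(x_I,x_J)$, $x\in X$. The set of neighbours of a vertex $V$ is
$\cN(V)$, and we call $\mu(\cN(V))$ the {\em degree} of $V$. The {\em density}
$\rho(I,J)$ is the $\mu\otimes\mu$-measure of the set of edges. It equals the mean
degree on either side.

Suppose that $I^+$ and $J^+$ are still disjoint. If $(U,C)$ and $(S,B)$ are edges
of $G(I^+,J^+)$, then
\begin{equation}\label{hom}
\bigl(\varphi(U,S),\varphi(C,B)\bigr)\ \text{ is an edge of }G(I,J),
\end{equation}
because $\varphi$ maps $X\times X$ into $X$.

\begin{lemm}\label{sandwich}
Every vertex of $G(I,J)$ has degree at least $\rho(I^+,J^+)$. Every vertex of
$G(I^+,J^+)$ has degree at most $\rho(I,J)$.
\end{lemm}
\begin{proof}
Take any $A\in\cL(J)$ and any $B\in\cL(J^+)$. Choose $C$ with $\varphi(C,B)=A$,
and a neighbour $U$ of $C$. By (\ref{hom}), the preimage of $\cN(A)$ under the
measure-preserving map $\varphi(U,\cdot)$ contains $\cN(B)$. Hence
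$\mu(\cN(A))\geq\mu(\cN(B))$. Averaging over $B$, or over $A$, gives the two
assertions for right vertices. Left vertices are treated in the same way.
\end{proof}

We use natural logarithms. Let $h$ be the entropy of the process, and put
\[
E_n=H(\xi_{[1,n]})-nh .
\]
This is the mutual information between $\xi_{[1,n]}$ and $\xi_{(-\infty,0]}$.
Since $H(\xi_{n+1}\,|\,\xi_{[1,n]})$ tends to $h$, we have
\begin{equation}\label{excess}
E_{n+1}-E_n\to0\qquad\text{and}\qquad E_n=o(n).
\end{equation}

\begin{lemm}\label{density}
We have $-\log\rho(I,J)\leq E_{|J|}$.
\end{lemm}
\begin{proof}
Write $\mu(U,C)$ for the probability that $\xi_I=U$ and $\xi_J=C$. Summing over
the edges and using Jensen's inequality, we get
\[
\sum\mu(U,C)\log\frac{\mu(U,C)}{\mu(U)\mu(C)}\geq-\log\sum\mu(U)\mu(C)
=-\log\rho(I,J).
\]
The left-hand side is the mutual information between $\xi_I$ and $\xi_J$. It is at
most $E_{|J|}$, as $I$ lies to the left of $J$.
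\end{proof}

\section{Criterion for conditional independence}

\subsection{Phases}
By a {\em phase} we mean a finite partition $\theta$ of $X$ into non-empty clopen
sets which are permuted by $T$. We write $\theta(x)$ for the atom containing $x$.
A phase depends on finitely many coordinates and is fixed by some power of $T$. It
is therefore a function of $\xi_{(-\infty,0]}$.

We call $\theta$ {\em compatible} with $\varphi$ if there is an operation $*$ on
its atoms, bijective in each variable, such that
\begin{equation}\label{latin}
\theta(\varphi(x,y))=\theta(x)*\theta(y)\qquad(x,y\in X).
\end{equation}

\begin{lemm}\label{phases}
There are only finitely many compatible phases. If $\mu$ is ergodic, each of them
has an odd number of atoms.
\end{lemm}
\begin{proof}
Let $\theta$ be a compatible phase with $N\geq2$ atoms. For a word $W$ occurring
in $X$, let $n(W)$ be the number of atoms which meet its cylinder. This number
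does not depend on the position of the word.

Let $A\in\cL(I)$ and $B\in\cL(I^+)$. By Lemma~\ref{basic} there is $x\in X$ such
that $\varphi(x,\cdot)$ maps the cylinder $B$ into the cylinder $A$. Since
multiplication by $\theta(x)$ is injective, (\ref{latin}) gives
\begin{equation}\label{nAB}
n(A)\geq n(B).
\end{equation}
Let $\ell\geq1$ be the least length of a word $A$ with $n(A)=1$. By (\ref{nAB}),
{\em every} word of length $\ell+2p$ determines $\theta$. On the other hand, no
word of length $\ell-1$ does. So each word on $[1,\ell-1]$ has two extensions to
$[1,\ell+2p]$ which lie in different atoms. It has at most $|\A|^{2p+1}$
extensions in all. By Lemma~\ref{basic}, each of them has conditional probability
at least $\kappa=|\A|^{-4p-1}$. Thus no atom has conditional probability above
$1-\kappa$, and
\begin{align*}
\kappa&\leq-\log(1-\kappa)\leq H(\theta\,|\,\xi_{[1,\ell-1]})\\
&=H(\xi_{[\ell,\ell+2p]}\,|\,\xi_{[1,\ell-1]})
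 -H(\xi_{[\ell,\ell+2p]}\,|\,\xi_{[1,\ell-1]},\theta)
\leq E_{\ell+2p}-E_{\ell-1}.
\end{align*}
In the last step we used that $\theta$ is a function of $\xi_{(-\infty,0]}$, so
that the subtracted entropy is at least $(2p+1)h$. By (\ref{excess}), $\ell$ is at
most a constant $\ell_0$ which does not depend on $\theta$. Hence all compatible
phases are functions of $\xi_{[1,\ell_0+2p]}$, and there are finitely many of
them.

If $\mu$ is ergodic, we label the atoms by $\Z/N\Z$ so that
$\theta\circ T=\theta+1$. Then $(i+1)*(j+1)=i*j+1$. The maps $d\mapsto0*d$ and
$d\mapsto(-d)*0=0*d-d$ are both permutations of $\Z/N\Z$. Comparing the sums of
their values gives $N(N-1)/2\equiv0\pmod N$, so $N$ is odd.
\end{proof}

\subsection{Graphs of almost constant density}
Given $I$ and $J$, put $I_0=I$, $I_{j+1}=I_j^+$, and define $J_j$ in the same way.
As long as $I_j$ and $J_j$ are disjoint we write $G_j=G(I_j,J_j)$ and
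$\rho_j=\rho(I_j,J_j)$. By Lemma~\ref{sandwich}, the sequence $(\rho_j)$ is
non-increasing. From now on $\vep=1/20$.

\begin{prop}\label{criterion}
Assume that $I_5$ and $J_5$ are disjoint and that $\rho_5\geq(1-\vep)\rho_0$. Then
there is a compatible phase $\theta$ such that $\xi_I$ and $\xi_J$ are
conditionally independent given $\theta$.
\end{prop}
\begin{proof}
Put $\rho=\rho_0$. By Lemma~\ref{sandwich},
\begin{equation}\label{degrees}
\text{all degrees in }G_1,G_2,G_3,G_4\text{ lie in }[(1-\vep)\rho,\rho].
\end{equation}

\smallskip
{\em Step 1. Let $j\in\{2,3,4\}$. If two vertices $C,C'$ of $G_j$ are on the same
side of the same connected component, then}
\begin{equation}\label{close}
\mu\bigl(\cN(C)\,\triangle\,\cN(C')\bigr)\leq4\vep\rho .
\end{equation}
By symmetry we consider right vertices. Suppose first that $C$ and $C'$ have a
common neighbour $U$. Fix an edge $(S,B)$ of $G_j$, and consider the vertices
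$A=\varphi(C,B)$ and $A'=\varphi(C',B)$ of $G_{j-1}$.

The preimages of $\cN(A)$ and $\cN(A')$ under $\varphi(U,\cdot)$ have measure at
most $\rho$. By (\ref{hom}) both contain $\cN(B)$, whose measure is at least
$(1-\vep)\rho$. As $\varphi(U,\cdot)$ is measure-preserving, it follows that
\[
\mu\bigl(\cN(A)\,\triangle\,\cN(A')\bigr)\leq2\vep\rho .
\]
Now take preimages under $\varphi(\cdot,S)$. The preimage of $\cN(A)$ contains
$\cN(C)$, and that of $\cN(A')$ contains $\cN(C')$. By (\ref{degrees}) the excess
has measure at most $\vep\rho$ in each case. This gives (\ref{close}).

Two disjoint neighbourhoods have symmetric difference of measure at least
$2(1-\vep)\rho>8\vep\rho$. So the relation of having a common neighbour is
transitive, and Step 1 is proved.

\smallskip
{\em Step 2. The components of $G_2,G_3,G_4$ are almost complete.} Let $P$ and $Q$
be the left and right sides of a component of $G_j$. The events $\xi_{I_j}\in P$
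and $\xi_{J_j}\in Q$ coincide. Call their probability $t$ the {\em mass} of the
component.

Fix $C\in Q$, and consider the $\mu\otimes\mu$-measure of the set of edges between
$P\setminus\cN(C)$ and $Q$. Counting from the left and using (\ref{degrees}), then
from the right and using (\ref{close}), we obtain
\[
(1-\vep)\rho\,\bigl(t-\mu(\cN(C))\bigr)\leq4\vep\rho\,t .
\]
The same holds for left vertices. Therefore every vertex $V$ of the component
satisfies
\begin{equation}\label{almost}
\mu(\cN(V))\geq\tfrac{15}{19}\,t>\tfrac34\,t .
\end{equation}
In particular $\frac{19}{20}\rho\leq t\leq\frac{19}{15}\rho$. So the ratio of the
masses of any two components of these three graphs is less than $2$.

\smallskip
{\em Step 3. The components form a compatible phase.} Let $j\in\{3,4\}$, and let
$\Gamma=(P,Q)$ and $\Gamma'=(P',Q')$ be components of $G_j$. Then
$\varphi(P\times P')$ and $\varphi(Q\times Q')$ lie in a single component
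$\Gamma*\Gamma'$ of $G_{j-1}$. To see this, apply (\ref{hom}) while one argument
follows a path and the other goes back and forth along an edge.

Fix $U\in P$. The preimage under $\varphi(U,\cdot)$ of the left side of a
component of $G_{j-1}$ is a union of left sides of components of $G_j$, and it has
the same measure. By Step 2 the union has exactly one term. Hence
$\Gamma'\mapsto\Gamma*\Gamma'$ is a mass-preserving bijection from the components
of $G_j$ to those of $G_{j-1}$. The same is true of
$\Gamma\mapsto\Gamma*\Gamma'$. It follows that $G_2,G_3,G_4$ have the same number
$N$ of components, each of mass $1/N$.

The components of $G_j$ define a clopen partition $\theta_j$ of $X$. Restriction
of words sends edges to edges, so $\theta_3$ refines $\theta_2$. Both have $N$
atoms, so they coincide; call this partition $\theta$. It satisfies (\ref{latin}).

Now $\theta(x)$ is a function of $x_{I_2}$, and also a function of $x_{J_2}$.
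Since $p\geq1$, it follows that $\theta(Tx)$ is a function of $x_{I_3}$, and also
of $x_{J_3}$. Such a function is constant on each atom of $\theta_3=\theta$. Thus
$\theta$ refines $T^{-1}\theta$, and counting atoms gives $T^{-1}\theta=\theta$.
So $\theta$ is a compatible phase.

\smallskip
{\em Step 4. The components of $G_3$ are complete bipartite graphs.} Let $R$ be a
left vertex and $A$ a right vertex of one component of $G_3$. Write this component
as $\Gamma*\Gamma'$, where $\Gamma=(P,Q)$ and $\Gamma'=(P',Q')$ are components of
$G_4$.

Choose $(U,S)$ at random according to $\mu\otimes\mu$, conditioned on
$(U,S)\in P\times P'$ and $\varphi(U,S)=R$. For each $U\in P$, the set
$\{S:\varphi(U,S)=R\}$ has measure $\mu(R)$, and it lies in $P'$ by Step 3. So $U$
has law $\mu(\cdot\,|\,P)$. Likewise $S$ has law $\mu(\cdot\,|\,P')$.
Independently, choose $(C,B)\in Q\times Q'$ with $\varphi(C,B)=A$ in the same
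manner.

By (\ref{almost}), each of the pairs $(U,C)$ and $(S,B)$ is an edge with
probability greater than $3/4$. So for some outcome both are edges, and then
$(R,A)$ is an edge by (\ref{hom}).

\smallskip
{\em Step 5. Conditional independence.} Let now $R$ be a left vertex and $A$ a
right vertex of one component of $G_2$. Write this component as $\Gamma*\Gamma'$,
where $\Gamma=(P,Q)$ and $\Gamma'$ are components of $G_3$. By Step 4, every
$(U,C)\in P\times Q$ is seen by $\xi$ with positive probability. As $\xi''$ and
$\xi'$ are each independent of $\xi$, we have
\[
\mu(R,A)=\mu\{y:\ \varphi(U,y_{I_3})=R,\ \varphi(C,y_{J_3})=A\}
\qquad\text{for all }(U,C)\in P\times Q.
\]
Average this identity over {\em independent} $U$ and $C$ with laws
$\mu(\cdot\,|\,P)$ and $\mu(\cdot\,|\,Q)$. If $y$ is not in the atom of $\Gamma'$,
the two conditions never hold. If it is, then by Lemma~\ref{basic} and Step 3 they
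hold with probabilities $N\mu(R)$ and $N\mu(A)$. That atom has measure $1/N$, so
\[
\mu(R,A)=N\mu(R)\mu(A).
\]
Hence $\xi_{I_2}$ and $\xi_{J_2}$ are conditionally independent given $\theta$,
and so are $\xi_I$ and $\xi_J$.
\end{proof}

The entropy bound of Section~\ref{counting} shows that the criterion applies as
soon as the gap is large enough.

\begin{thm}\label{main}
Let $\xi$ be a PIJ process. There are a phase $\theta$ and integers $g(b)=o(b)$
such that, for every $b\geq1$,
\[
\xi_{(-\infty,0]}\quad\text{and}\quad\xi_{[g(b)+1,\,g(b)+b]}
\]
are conditionally independent given $\theta$. If $\mu$ is ergodic, then $\theta$
has an odd number of atoms.
\end{thm}
\begin{proof}
Let $\theta$ be the common refinement of all compatible phases. By
Lemma~\ref{phases} it is a phase. In the ergodic case its atoms form a single
cycle, whose length is the least common multiple of finitely many odd numbers.

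Given $b$, let $r$ be the least positive integer with $\vep r>E_{b+10pr}$, and put
$g(b)=10pr$. By (\ref{excess}) such an $r$ exists. Moreover, for any $\delta>0$
the integer $\lceil\delta b\rceil$ satisfies the inequality when $b$ is large.
Hence $g(b)=o(b)$.

Take $a\geq1$, $I=[-a,0]$ and $J=[g(b)+1,g(b)+b]$. The intervals $I_{5r}$ and
$J_{5r}$ are disjoint and adjacent, and $|J_{5r}|=b+10pr$. By Lemma~\ref{density},
\[
\rho_{5r}>e^{-\vep r}\geq(1-\vep)^r\rho_0 .
\]
So $\rho_{5i+5}\geq(1-\vep)\rho_{5i}$ for some $0\leq i<r$. We apply
Proposition~\ref{criterion} to $I_{5i}$ and $J_{5i}$. It gives a compatible phase
$\theta_a$, given which $\xi_{[-a,0]}$ and $\xi_J$ are independent.

One phase $\theta'$ occurs as $\theta_a$ for infinitely many $a$. Thus the
conditional law of $\xi_J$ given $\xi_{(-\infty,0]}$ is a function of $\theta'$,
and so of $\theta$. Since $\theta$ is itself a function of $\xi_{(-\infty,0]}$,
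the theorem follows.
\end{proof}

\section{Applications}

We refer to \cite{LM} for symbolic dynamics. We call a process a {\em continuous
factor} of another one if its law is the image of the law of the latter under a
sliding block code.

\subsection{The PIJ property and the Bernoulli property}
We count the one-point system among the Bernoulli shifts.

\begin{Cor}\label{bernoulli}
An ergodic PIJ process is isomorphic to the direct product of a Bernoulli shift
and the rotation on $\Z/m\Z$, with $m$ odd. In particular, a totally ergodic PIJ
process is isomorphic to a Bernoulli shift. An arbitrary PIJ process has finitely
many ergodic components, and each of them is isomorphic to the product of a
Bernoulli shift and a finite cycle.
\end{Cor}
\begin{proof}
Let $X_0$ be an atom of the phase of Theorem~\ref{main}, and let $m$ be the length
of its cycle. Under $\mu(\cdot\,|\,X_0)$, the process of consecutive $m$-blocks of
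$\xi$ is stationary and generates $(X_0,T^m)$. Take $b=nm$. All coordinates of
$\xi_{[1,nm]}$ after the first $g(b)=o(n)$ are jointly independent of the past. So
the conditional law of $n$ blocks given the past can be coupled with their
unconditional law in such a way that only $o(n)$ blocks may differ. The block
process is therefore very weak Bernoulli, and $(X_0,T^m)$ is isomorphic to a
Bernoulli shift by Ornstein's theorem \cite{Or}.

Let $S$ be a Bernoulli shift such that $S^m$ has the same entropy as $(X_0,T^m)$.
These two systems are isomorphic \cite{Or}. Hence so are the towers of constant
height $m$ over them. The tower over $S^m$ is the product of $S$ with the rotation
on $\Z/m\Z$, and the tower over $X_0$ is the ergodic component of $\mu$ containing
$X_0$. When $\mu$ is ergodic, $m$ is odd by Theorem~\ref{main}.
\end{proof}

\begin{rem}
Continuity of $\varphi$ cannot be weakened to measurability: the map
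$(x,y)\mapsto2x-y$ works for a Sturmian coding of an irrational rotation. The
corollary also fails for $\Z^2$-actions, since Ledrappier's example \cite{Le} is a
mixing group shift of zero entropy.
\end{rem}

\subsection{Counterexamples to the conjecture}
The examples rest on the fact that the PIJ property passes through codes which
need not be invertible.

\begin{lemm}\label{weak}
If $\xi$ and $\eta$ are continuous factors of each other and $\eta$ has the PIJ
property, then so does $\xi$.
\end{lemm}
\begin{proof}
Let $\alpha$ code $\xi$ to $\eta$, let $\beta$ code $\eta$ to $\xi$, and let
$\psi$ be the map given by the PIJ property of $\eta$. Put
$\varphi(x,y)=\beta(\psi(\alpha x,\alpha y))$. Given either one of $\xi$ and
$\xi'$, the process $\psi(\alpha\xi,\alpha\xi')$ has the law of $\eta$. So its
image under $\beta$ has the law of $\xi$.
\end{proof}

\begin{prop}\label{duobinary}
Let $(u_t)$ be independent and uniform on $\{0,1\}$, and let
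\[
\xi_t=u_t+u_{t+1}\in\{0,1,2\},
\]
the sum being taken in $\Z$. Then $\xi$ is mixing and has the PIJ property, and
its support is not of finite type. Hence $\xi$ is not topologically conjugate to a
product of the classical examples, and it does not have the PIJ$^*$ property.
\end{prop}
\begin{proof}
By definition $\xi$ is a continuous factor of $u$, so it is mixing. The variables
$\xi_t\bmod2$ are independent and uniform, so $u$ is a continuous factor of $\xi$.
Lemma~\ref{weak} applies, and gives the rule
\[
\xi''_t=\bigl((\xi_t+\xi'_t)\bmod2\bigr)+\bigl((\xi_{t+1}+\xi'_{t+1})\bmod2\bigr).
\]
The letter $0$ means $u_t=u_{t+1}=0$, and the letter $1$ means $u_{t+1}\neq u_t$.
So the words $01^k$ and $1^k0$ occur for all $k$, while $01^k0$ occurs only for
even $k$. Thus the support is not an SFT. Products of the classical examples are
supported on SFTs, and this is a conjugacy invariant. PIJ$^*$ processes are
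supported on SFTs by \cite{JR}.
\end{proof}

The conjecture also fails among SFTs, if a period is allowed. For $n,m\geq1$ let
$\tau^{n,m}$ be the following process. Choose $a\in\Z/m\Z$ uniformly. Put
independent uniform elements of $\Z/n\Z$ at the positions congruent to $a$, and
blanks elsewhere. This is the tower of height $m$ over the full $n$-shift.

\begin{prop}\label{tower}
If $m$ is odd, then $\tau^{n,m}$ has the PIJ property.
\end{prop}
\begin{proof}
Let two independent copies have their letters at the positions congruent to $a$
and to $a'$. At each position $t\equiv2a-a'$ write the sum of the two letters which
the copies carry in $(t-m,t]$, and write blanks elsewhere. This is a sliding block
code. Given either copy, $2a-a'$ is uniform because $m$ is odd. Each letter of the
other copy is used exactly once, so the new letters are independent and uniform.
\end{proof}

The entropy of $\tau^{2,3}$ is $\frac13\log2$, which is not the logarithm of an
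integer. So this process is not a product of the classical examples either. It
also shows that the Bernoulli shift in Corollary~\ref{bernoulli} cannot always be
taken uniform.

\subsection{Synchronizing words and the PIJ property}
A word $w$ occurring in $X$ is {\em synchronizing} if $uwv$ occurs in $X$ whenever
$uw$ and $wv$ do. Every irreducible sofic shift has such a word, and so do many
non-sofic shifts. The support in Proposition~\ref{duobinary} is sofic. We now show
that this is forced for every ergodic PIJ process with a synchronizing word.

\begin{prop}\label{sync}
Let $\xi$ be an ergodic PIJ process whose support $X$ has a synchronizing word
$w$. Then there is $g$ such that $\xi_{(-\infty,0]}$ and $\xi_{(g,\infty)}$ are
conditionally independent given the phase $\theta$ of Theorem~\ref{main}.
Moreover, $X$ is sofic.
\end{prop}
\begin{proof}
Choose $r$ with $10pr\geq|w|$ and $(1-\vep)^{r-1}<\mu(w)$, and put $g=10pr$. Take
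any $a,b\geq1$, and let $I=[-a,0]$ and $J=[g+1,g+b]$. The intervals $I_{5r}$ and
$J_{5r}$ are adjacent. A right vertex of $G_{5r}$ which begins with $w$ is joined
to every $S$ such that $Sw$ occurs in $X$, so its degree is at least $\mu(w)$. By
Lemma~\ref{sandwich},
\[
\rho_{5r-5}\geq\rho_{5r-1}\geq\mu(w)>(1-\vep)^{r-1}\rho_0 .
\]
The proof of Theorem~\ref{main} now applies with this $g$, for every $b$. This
proves the first assertion.

Let $m$ be the number of atoms of $\theta$. Let $\delta_L$ be the probability that
$\xi_{[1,L]}$ does not contain $w$. By ergodicity $\delta_L\to0$, so we can fix
$L\geq g+2p$ with
\[
m(1+|\A|^{4p})\delta_L\leq1/12 .
\]
Let $Y$ be the SFT of the sequences in which every subword of length $2L+1$ occurs
in $X$ and every subword of length $2L$ contains $w$. Gluing along $w$ shows, by
induction on the length, that all subwords of such a sequence occur in $X$. So
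$Y\subset X$. We claim that $X=\varphi(Y\times Y)$, which implies that $X$ is
sofic.

Fix $z\in X$, and cut $\Z$ into consecutive intervals of length $L$. Call such an
interval $K$ {\em bad} for $x\in X$ if $x_K$ does not contain $w$, or if
$\varphi(x_{K^+},B)=z_K$ for some $B\in\cL(K^+)$ such that $B_K$ does not contain
$w$. By Lemma~\ref{basic}, for each $B$ the equality holds for a set of $x$ of
measure $\mu(z_K)\leq|\A|^{4p}\mu(B)$. So $K$ is bad with probability at most
$(1+|\A|^{4p})\delta_L$.

Condition on an atom of $\theta$. Then each interval is bad with probability at
most $1/12$. By the first assertion, this event is independent of the family of
the corresponding events for all other intervals except its two neighbours. By the
Lov\'asz local lemma \cite{EL}, any finitely many of these events can be avoided
together. They are clopen, so by compactness some $x\in X$ has no bad interval.

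By Lemma~\ref{basic} and compactness, there is $y\in X$ with $\varphi(x,y)=z$.
Both $x$ and $y$ contain $w$ in each of our intervals. Hence $x,y\in Y$.
\end{proof}

\subsection{Shifts of finite type with the PIJ property}
An irreducible SFT has a unique measure of maximal entropy, the Parry measure. By
Section~\ref{counting}, this is the only fully supported measure on it which can
have the PIJ property, and we always equip the SFT with it.

Recall that square matrices $M,M'$ over $\Z_{\geq0}$ are {\em shift equivalent} if
there are $k\geq1$ and matrices $R,S$ over $\Z_{\geq0}$ with
\[
MR=RM',\qquad SM=M'S,\qquad RS=M^k,\qquad SR=M'^k .
\]
We need two known results on factor maps.

\begin{thm}\label{factors}
\begin{enumerate}
\item[i)] (Marcus \cite{Ma}; see \cite[\S5.5]{LM}.) An SFT of entropy at least
$\log n$ factors onto the full $n$-shift.
\item[ii)] (Ashley \cite{As}; see \cite[\S12.2]{LM}.) If two mixing SFTs are shift
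equivalent, then each is a factor of the other.
\end{enumerate}
\end{thm}

Assertion ii) is a special case of Ashley's theorem on right closing factor maps,
since shift equivalent SFTs have isomorphic dimension modules and the same numbers
of periodic points. In the next theorem, the ``only if'' part for $m=1$ is due to
Janvresse and de la Rue \cite{JR}.

\begin{thm}\label{sft}
Let $X$ be an irreducible SFT of period $m$, and let $X_0$ be one of its cyclic
classes. Then $X$ has the PIJ property if and only if $m$ is odd and the mixing SFT
$(X_0,T^m)$ is shift equivalent to the full $n$-shift for some $n\geq1$.
\end{thm}
\begin{proof}
Suppose that the two conditions hold. By Theorem~\ref{factors}, $(X_0,T^m)$ and
the full $n$-shift are factors of each other. A factor map between irreducible
SFTs of equal entropy is finite-to-one, so it sends the Parry measure to the Parry
measure. The two maps extend to the towers of height $m$. Hence $X$ and
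$\tau^{n,m}$ are continuous factors of each other, and we conclude by
Proposition~\ref{tower} and Lemma~\ref{weak}.

Conversely, suppose that $X$ has the PIJ property. All long words of $X$ are
synchronizing, so Proposition~\ref{sync} applies. Let $m'$ be the number of atoms
of $\theta$, which is odd. The map $T^{m'}$ is mixing on each atom, so the
eigenvalues of $T$ are exactly the $m'$-th roots of unity. Therefore $m'=m$, and
the atoms are the cyclic classes.

Represent $(X_0,T^m)$ as the edge shift of a primitive matrix $M$, with Perron
value $\lambda$ and right Perron vector $v$. The sequence of vertices is a Markov
chain with transition probabilities $M_{ij}v_j/(\lambda v_i)$. By
Proposition~\ref{sync}, its states at times $0$ and $k$ are independent for some
$k\geq1$. So $M^k$ has rank one. Write $M^k=RS$, with a column $R$ and a row $S$
over $\Z_{\geq0}$, the entries of $R$ having no common divisor. As $M$ commutes
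with $RS$, we have $MR=nR$ and $SM=nS$ for some positive integer $n$. Finally
$R(SR)=M^kR=n^kR$, so $SR=n^k$. Thus $M$ is shift equivalent to the matrix $(n)$.
\end{proof}

\begin{Cor}
Ashley's example, which is a mixing SFT shift equivalent to the full $2$-shift
(see \cite{JR}), has the PIJ property.
\end{Cor}

{\bf Question.} Is the support of every PIJ process sofic? Is every ergodic PIJ
process a continuous factor of the product of a uniform Bernoulli process and a
periodic one?

\end{document}
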